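\documentclass[centertags]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Nilpotent groups of $C^1$ diffeomorphisms of one-manifolds:
A short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
Farb and Franks proved that every finitely generated, torsion-free
nilpotent group acts effectively by $C^1$ diffeomorphisms on the line,
the circle and the interval. We give a short proof. One explicit change
of variable turns the linear action of the unitriangular integer
matrices on $\Z^{n-1}\times\R$ into a $C^1$ action on the interval.
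\end{abstract}

\section{Introduction}

Which nilpotent groups can act on a one-manifold depends on how many
derivatives the action is required to have. Let $M$ be one of $\R$,
$S^1$ and $I=[0,1]$, and let $\Diff^r(M)$ denote its group of
orientation-preserving $C^r$ diffeomorphisms. By a theorem of Plante and
Thurston \cite{PT}, the only nilpotent subgroups of $\Diff^2(I)$ are the
abelian ones. Farb and Franks \cite{FF} showed that this restriction
disappears in class $C^1$.

\begin{theorem}[Farb--Franks]\label{thm:main}
If $N$ is a finitely generated, torsion-free nilpotent group, then $N$
embeds in each of $\Diff^1(\R)$, $\Diff^1(S^1)$ and $\Diff^1(I)$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem
\ref{thm:main}. As in \cite{FF}, the generators can be taken arbitrarily
$C^1$ close to the identity. The proof occupies \S\ref{section:obs} and
\S\ref{section:C1}. It uses only calculus and the classical embedding of
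$N$ in a group of unitriangular integer matrices.

The construction of \cite{FF} was extended by Jorquera \cite{Jo}. It was
refined to give H\"older derivatives by Castro--Jorquera--Navas
\cite{CJN}, Parkhe \cite{Pa} and Escayola--Kleptsyn \cite{EK}. The
simplest earlier proof we know is that of Kim, Matte Bon, de la Salle
and Triestino \cite{KMST}, which applies to all finitely generated
left-orderable groups of subexponential growth. It shares with \cite{FF}
the following four steps.
\begin{enumerate}
\item Choose lengths for an ordered family of intervals.
\item Supply diffeomorphisms between intervals of arbitrary lengths
which obey a composition law, have derivative $1$ at the endpoints, and
satisfy a uniform derivative estimate.
\item Patch these together and extend the result to a homeomorphism of
$I$.
\item Prove that the extension is $C^1$, both at the endpoints of the
intervals and where the intervals accumulate.
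\end{enumerate}

We choose a density in place of the lengths, and the estimate it must
satisfy comes from the inequality $R^i+CR^{i-1}\le (R+C)^i$. Steps 2 and
3 are not needed. Each group element is defined on all of $I$ at once as
an indefinite integral, and the group law follows from a change of
variables. What remains of step 4 is the continuity of the integrand,
which follows from compactness with no division into cases.

\bigskip
\noindent
{\bf Remark. } Several ingredients are borrowed. The lexicographic order
and the parameter $K$ below come from \cite{FF}, where integrating a
candidate derivative is also used in step 4. The maps of step 2, due to
Yoccoz, are built from primitives of the densities $1/(t^2+a^2)$, and
they suggested our change of variable. Deroin, Kleptsyn and Navas
\cite{DKN} conjugate by a distribution function to obtain Lipschitz
actions. Condition (\ref{eq:slow}) below is a continuous form of the
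``moderate $\ell^1$-functions'' of \cite{KMST}. Those functions, like
the lengths in \cite{Pa}, are defined in terms of a distance which each
group element changes by a bounded amount. Our substitute for that
distance is a standard homogeneous norm (see \cite{FS}).

\bigskip
\noindent
{\bf Two further results. } Neither of the following is needed for
Theorem \ref{thm:main}. In \S\ref{section:residual} we recover, by the
argument of \cite{FF}, the extension to residually torsion-free
nilpotent groups.

\begin{theorem}[Farb--Franks]\label{thm:residual}
Theorem \ref{thm:main} remains true for finitely generated groups in
which each nontrivial element survives in some torsion-free nilpotent
quotient.
\end{theorem}

Write $\N_n$ for the group of lower unitriangular $n\times n$ matrices
over $\Z$. In \S\ref{section:holder} we show that a smooth density gives
a short proof of the embedding provided by Theorem B of \cite{CJN}.

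\begin{theorem}[Castro--Jorquera--Navas]\label{thm:holder}
If $n\ge 2$ and $0<\tau<\frac{2}{n(n-1)}$, then $\N_{n+1}$ acts
effectively on $I$ by $C^1$ diffeomorphisms with $\tau$-H\"older
derivatives.
\end{theorem}

\section{Constructions}

\subsection{Reduction to the interval}\label{section:obs}

Suppose a group acts effectively on $I$ by orientation-preserving $C^1$
diffeomorphisms, all with derivative $1$ at $0$ and at $1$. Extending by
the identity gives an effective $C^1$ action on $\R$, and identifying
$0$ with $1$ gives one on $S^1$. It is therefore enough to construct
actions on $I$ of this kind.

\subsection{\boldmath $C^1$ actions}\label{section:C1}

The plan is as follows. We let $\N_n$ act linearly on an ordered union
of parallel lines, and we put a probability density $\rho$ on this
union. The distribution function of $\rho$ lays the lines out in $I$. In
this coordinate a matrix $\alpha$ has derivative
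$\rho(\alpha x)/\rho(x)$, so all we need is a density for which these
ratios tend to $1$ at infinity.

Fix $n\ge 2$ and let
\[
X=\Z^{n-1}\times\R\subset\R^n .
\]
Let $dx$ be the measure on $X$ which is Lebesgue measure on each line
$\{q\}\times\R$. Write $x\prec y$ if the first nonzero coordinate of
$y-x$ is positive. A matrix $\alpha\in\N_n$ acts by
\[
(\alpha x)_i=x_i+\sum_{j<i}\alpha_{ij}x_j .
\]
It permutes the lines of $X$, moving each by a translation, and so it
preserves $dx$. It does not change the first nonzero coordinate of a
vector, and so it preserves $\prec$. The action is effective because $X$
spans $\R^n$.

\begin{prop}\label{prop:smooth}
Let a group $G$ act effectively on $X$ by homeomorphisms preserving
$\prec$ and $dx$. Let $\rho$ be a positive continuous function on $X$
with integral $1$ such that
\begin{equation}\label{eq:slow}
\lim_{x\to\infty}\frac{\rho(\alpha x)}{\rho(x)}=1
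\quad\text{for every }\alpha\in G .
\end{equation}
Define
\[
F(x)=\int_{y\prec x}\rho(y)\,dy .
\]
Then $F$ is a homeomorphism of $X$ onto a dense open subset $U$ of
$(0,1)$. The maps $F\alpha F^{-1}$ extend to an effective action
$\alpha\mapsto g_\alpha\in\Diff^1(I)$, and $g_\alpha'$ is the function
\[
D_\alpha(s)=
\begin{cases}
\rho(\alpha x)/\rho(x) &\text{if } s=F(x),\\
1 &\text{if } s\in I\setminus U.
\end{cases}
\]
\end{prop}

\begin{proof}
The function $F$ is strictly increasing, and along each line of $X$ its
derivative is $\rho$. It therefore maps each line $L$ diffeomorphically
onto an open interval of length $\int_L\rho$ in $(0,1)$. These intervals
are disjoint and their lengths add up to $1$. Hence their union $U$ is
open and of full measure, in particular dense, and $F:X\to U$ is a
homeomorphism.

It follows that $D_\alpha$ is continuous on $U$. Given $\varepsilon>0$,
condition (\ref{eq:slow}) gives a compact set $A\subset X$ with
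$|D_\alpha-1|<\varepsilon$ on $I\setminus F(A)$. Since $F(A)$ is a
compact subset of $U$, its complement is a neighborhood of
$I\setminus U$. Thus $D_\alpha$ is continuous on all of $I$, and
\[
g_\alpha(s)=\int_0^s D_\alpha(t)\,dt
\]
is an increasing $C^1$ function.

Discard the null set $I\setminus U$ and substitute $t=F(y)$,
$dt=\rho(y)\,dy$ on each line. Since $\alpha$ preserves the order and
the measure, we get
\[
g_\alpha(F(x))=\int_{y\prec x}\rho(\alpha y)\,dy
=\int_{z\prec\alpha x}\rho(z)\,dz=F(\alpha x).
\]
So $g_\alpha=F\alpha F^{-1}$ on the dense set $U$. By continuity
$g_\alpha(I)\subset I$, $g_\alpha g_\beta=g_{\alpha\beta}$ and
$g_1=\mathrm{id}$. In particular $g_\alpha$ has the $C^1$ inverse
$g_{\alpha^{-1}}$. The action is effective because it is effective on
$U$.
\end{proof}

It remains to write down a density.

\begin{defn}
Let $d=n(n+1)$. For a parameter $K\ge 1$ and $x\in X$, let
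\[
r(x)=\max\big\{K,\ |x_1|,\ |x_2|^{1/2},\ \dots,\ |x_n|^{1/n}\big\}.
\]
\end{defn}

\begin{lem}\label{lem:r}
The function $r^{-d}$ is integrable on $X$. For each $\alpha\in\N_n$
there is a constant $C$, independent of $K$, such that
$|r(\alpha x)-r(x)|\le C$ for all $x\in X$.
\end{lem}

\begin{proof}
We have
\[
r(x)^{-d}=\prod_{i=1}^n r(x)^{-2i}\le
\prod_{i=1}^n\frac{1}{\max\{1,x_i^2\}},
\]
and $1/\max\{1,t^2\}$ is summable over $\Z$ and integrable over $\R$.
This proves the first assertion.

Let $C$ be the sum of the absolute values of all entries of $\alpha$ and
$\alpha^{-1}$, and put $R=r(x)$. Since $R\ge 1$ and $|x_j|\le R^j$ for
all $j$,
\[
|(\alpha x)_i|\le R^i+CR^{i-1}\le (R+C)^i .
\]
Also $K\le R+C$, so $r(\alpha x)\le r(x)+C$. The same argument, applied
to $\alpha^{-1}$ and the point $\alpha x$, gives
$r(x)\le r(\alpha x)+C$.
\end{proof}

\begin{theorem}\label{thm:matrices}
There is an embedding $\alpha\mapsto g_\alpha$ of $\N_n$ in $\Diff^1(I)$
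with $g_\alpha'(0)=g_\alpha'(1)=1$ for all $\alpha$. Given
$\varepsilon>0$ and a finite set $\Sigma\subset\N_n$, it can be chosen
so that $|g_\alpha'-1|<\varepsilon$ on $I$ for all $\alpha\in\Sigma$.
\end{theorem}

\begin{proof}
Let $\rho=c\,r^{-d}$, with $c$ chosen to make the integral $1$. By Lemma
\ref{lem:r},
\[
\frac{\rho(\alpha x)}{\rho(x)}=\Big(\frac{r(\alpha x)}{r(x)}\Big)^{-d}
\quad\text{and}\quad
\Big|\frac{r(\alpha x)}{r(x)}-1\Big|\le\frac{C}{r(x)}\le\frac{C}{K}.
\]
Since $r(x)\to\infty$ as $x\to\infty$, the bound $C/r(x)$ gives
(\ref{eq:slow}), and Proposition \ref{prop:smooth} provides the
embedding. The derivatives at $0$ and $1$ equal $1$ because these points
are not in $U$. The bound $C/K$ shows that, for each $\alpha$, we have
$g_\alpha'\to 1$ uniformly as $K\to\infty$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:main}: }
A classical theorem states that any finitely generated, torsion-free
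nilpotent group embeds in $\N_n$ for some $n$ (see \cite{Je}, or Theorem
17.2.5 of \cite{KM}). Restrict the action of Theorem \ref{thm:matrices}
to the image of $N$ and apply \S\ref{section:obs}.
\qed

\subsection{Residually torsion-free nilpotent groups}
\label{section:residual}

\noindent
{\bf Proof of Theorem \ref{thm:residual}: }
Let $G$ be such a group, which we may assume nontrivial. Choose a finite
symmetric generating set $\Sigma$, and list the nontrivial elements of
$G$ as $\gamma_1,\gamma_2,\dots$. Each $\gamma_m$ survives in a finitely
generated, torsion-free nilpotent quotient, and hence under a
homomorphism to some $\N_n$. After an affine rescaling, Theorem
\ref{thm:matrices} gives a $C^1$ action of $G$ on $[\frac1{m+1},\frac1m]$
in which $\gamma_m$ acts nontrivially, all derivatives at the endpoints
are $1$, and the elements of $\Sigma$ have derivative within $1/m$ of
$1$.

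Let $G$ act in this way on each of these intervals, and let it fix $0$.
This is an effective action on $I$ by homeomorphisms. Each element of
$\Sigma$ is $C^1$ on $(0,1]$ and its derivative tends to $1$ at $0$. By
the mean value theorem it is $C^1$ on $I$, with derivative $1$ at both
endpoints. The same then holds for every element of $G$, and
\S\ref{section:obs} applies.
\qed

\section{H\"older derivatives}\label{section:holder}

In this section we replace $r$ by a smooth function of comparable size
and differentiate once more.

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:holder}: }
Identify $X$ with $\{1\}\times X\subset\R^{n+1}$. As before, $\N_{n+1}$
acts effectively on this set, preserving $\prec$ and $dx$. A matrix
$\alpha$ now adds to $x_i$ an affine function of $x_1,\dots,x_{i-1}$.
Put
\[
m=2\cdot n!,\qquad P(x)=1+\sum_{i=1}^n x_i^{m/i},\qquad
R=P^{1/m},\qquad b=n+\frac1\tau .
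\]
The exponents $m/i$ are even integers, so $R^i\ge\max\{1,|x_i|\}$. The
hypothesis on $\tau$ says that $p=2b/(n(n+1))$ is greater than $1$. Hence
$R^{-b}\le\prod_i\max\{1,|x_i|\}^{-p}$ is integrable. Let
$\rho=cR^{-b}$, normalized to have integral $1$.

Assign degree $i$ to the variable $x_i$. A polynomial of degree at most
$k$ is then $O(R^k)$, and $\partial_n=\partial/\partial x_n$ lowers
degrees by $n$. Fix $\alpha$. Since $\alpha$ changes each $x_i$ by terms
of lower degree, $P\circ\alpha-P$ has degree at most $m-1$. The function
$u=(P\circ\alpha-P)/P$ therefore satisfies
\[
u=O(R^{-1}),\qquad \partial_n u=O(R^{-n-1}).
\]
As $\rho(\alpha x)/\rho(x)=(1+u(x))^{-b/m}$, condition (\ref{eq:slow})
holds, and Proposition \ref{prop:smooth} gives an effective $C^1$
action.

Let $f=g_\alpha'-1$. The function $1+u$ is continuous, positive, and
tends to $1$ at infinity, so it is bounded away from $0$ and $\infty$.
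Since $\partial_nF=\rho$, at a point $s=F(x)$ we obtain
\[
f(s)=O\big(R(x)^{-1}\big),\qquad
f'(s)=O\big(R(x)^{b-n-1}\big)=O\big(R(x)^{1/\tau-1}\big).
\]
Because $\tau<1$, it follows that $h=|f|^{1/\tau}\sgn f$ is
differentiable on $U$, and that $h'=\tau^{-1}|f|^{1/\tau-1}f'$ is bounded
there. Moreover $h$ is continuous on $I$ and vanishes off $U$.

This makes $h$ Lipschitz. Indeed, if $[s,t]\subset U$ we apply the mean
value theorem on $[s,t]$. Otherwise we apply it on $[s,s']$ and
$[t',t]$, where $s'$ and $t'$ are the first and last points of
$[s,t]\setminus U$, and use $h(s')=h(t')=0$. We conclude that
$f=|h|^\tau\sgn h$ is $\tau$-H\"older.
\qed

\end{document}
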